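\documentclass[a4paper,10pt,notitlepage]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof that punctured intervals tile $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Metrebian proved that the punctured interval $\{-k,\ldots,k\}\setminus\{0\}$ always tiles $\Z^4$, and that it tiles $\Z^3$ if $k$ is odd or $k \equiv 4 \pmod 8$. Cambie then reached $\Z^3$ for every $k$, by a family of constructions depending on the power of $2$ in $k$. We give a short proof that treats all $k$ alike. The tile and its translate by $1$ differ in just four points, and we show that the theorem follows from the fact that this four-point set tiles $\Z$. The same argument applies when the missing point is not central.
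\end{abstract}

\section{Introduction}

By a \emph{tile} we mean a finite non-empty set $T \subset \Z^n$. A \emph{copy} of $T$ in $\Z^d$ is a set obtained from it by translations, rotations and reflections, and $T$ \emph{tiles} a subset of $\Z^d$ if that subset is a disjoint union of copies of $T$.

Gruslys, Leader and Tan \cite{glt} proved Chalcraft's conjecture that every tile tiles some $\Z^d$. Their starting example was the \emph{punctured interval} $\{-k,\ldots,k\}\setminus\{0\}$, which for $k=3$ is \texttt{XXX.XXX}, and they asked whether the least $d$ that works for it tends to infinity with $k$. Metrebian \cite{metrebian} showed that it does not: $d=4$ is always enough, and so is $d=3$ when $k$ is odd or $k\equiv 4 \pmod 8$. Cambie \cite{cambie} removed the restriction on $k$:

\begin{thm}\label{mainthm}
For every $k \geq 1$, the punctured interval $\{-k,\ldots,k\}\setminus\{0\}$ tiles $\Z^3$.
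\end{thm}

Since $\Z^4$ is a disjoint union of copies of $\Z^3$, this contains both parts of Metrebian's theorem. The purpose of this note is to give a simpler, self-contained proof of Theorem \ref{mainthm}.

The earlier proofs in dimension $3$ look for three partial tilings of the plane whose gaps can be filled in the third direction, and their difficulty lies in finding these. Metrebian gives one construction for odd $k$ and another for $k \equiv 4 \pmod 8$, and treats general $k$ by a separate four-dimensional argument. For even $k$, Cambie defines three sets by congruences modulo $4q(k+1)$, where $q$ is the largest power of $2$ dividing $k$, and then computes how their unions meet the rows and columns.

We keep their passage from the plane to space (Lemma \ref{lift}), and replace the planar constructions by a general one (Lemma \ref{plane}). This reduces the problem to a translational tiling of $\Z$ by four points. The only arithmetic left is that one of $k$ and $k+1$ is even and the other is odd.

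We will first prove the two reductions, and then deduce Theorem \ref{mainthm}. As the reductions do not depend on where the puncture is, a few more lines recover Cambie's result for the other punctured intervals:

\begin{thm}\label{asym}
For all $\ell > k \geq 1$, the tile $\{-k,\ldots,\ell\}\setminus\{0\}$ tiles $\Z^3$.
\end{thm}

For background on which one-dimensional tiles tile $\Z$ itself, see Adler and Holroyd \cite{ah} and, for tilings by translates, Newman \cite{newman}. The two tilings of $\Z$ that we need are elementary instances of Newman's theorem on tiles of prime power size, and we will write them down directly.

\section{Preliminaries and two reductions}

In this section $T=\{-k,\ldots,\ell\}\setminus\{0\}$, where $k,\ell\geq 1$, and $N=k+\ell+1$. We write $\one_A$ for the indicator function of a set $A$, and $\triangle$ for symmetric difference.

The translates of $T$ by multiples of $N$ are disjoint, and their union is $\Z\setminus N\Z$. So $T$ tiles any line from which one residue class mod $N$ has been removed. As in \cite{glt}, we call such a set a \emph{string}.

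The first reduction takes us from space to the plane. It is a reformulation of \cite[Lemma 2.1]{cambie}, which extends \cite[Lemma 4]{metrebian}, and it uses the same arrangement of tiles.

\begin{lemma}\label{lift}
Suppose that $T$ tiles each of $P_0,P_1,P_2\subset\Z^2$, and that every point of $\Z^2$ lies in an odd number of these three sets. Then $T$ tiles $\Z^3$.
\end{lemma}

\begin{proof}
Cut $\Z$ into consecutive intervals $I_j$ ($j\in\Z$) whose sizes are alternately $k$ and $\ell$. Then $T_j=I_j\cup(I_{j+1}+1)$ is a copy of $T$. The intervals $I_j$ partition $\Z$, as do the intervals $I_{j+1}+1$, so every integer lies in exactly two of the $T_j$. For $i=0,1,2$, let $X_i$ be the union of the $T_j$ with $j\equiv i \pmod 3$. This union is disjoint, since $T_j\subset I_j\cup I_{j+1}\cup I_{j+2}$. Hence $T$ tiles each $X_i$, and each integer $z$ is missing from exactly one of $X_0,X_1,X_2$, say from $X_{i(z)}$.

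In each slice $\Z^2\times\{z\}$, tile the set $P_{i(z)}\times\{z\}$. Now consider a line $\{p\}\times\Z$. If $p$ lies in all three sets, the line is already covered. If $p$ lies only in $P_i$, the uncovered part of the line is $\{p\}\times\{z : i(z)\neq i\}=\{p\}\times X_i$, which $T$ tiles.
\end{proof}

The second reduction, which is the new step, takes us from the plane to the line. We will lay two copies of $T$ over each other in many places, so that the points covered exactly once are the gaps of a string in every column.

\begin{lemma}\label{plane}
Let $T'\subset\Z$ be a copy of $T$, and let $D=T\,\triangle\,T'$. If $\Z$ can be partitioned into translates of $D$, then $T$ tiles $\Z^3$.
\end{lemma}

\begin{proof}
Let the sets $D+\lambda$ ($\lambda\in\Lambda$) partition $\Z$, and let $\lambda(x)$ be the unique $\lambda\in\Lambda$ with $x\in D+\lambda$. Put $\Lambda_y=\{\lambda\in\Lambda : \lambda\equiv y \pmod N\}$, and define
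\begin{align*}
P_0&=\{(x,y) : x\in T+\Lambda_y\},\\
P_1&=\{(x,y) : x\in T'+\Lambda_y\},\\
P_2&=\{(x,y) : y\not\equiv\lambda(x) \pmod N\}.
\end{align*}
Elements of $\Lambda_y$ differ by multiples of $N$, so each row of $P_0$ or $P_1$ is a disjoint union of copies of $T$. Each column of $P_2$ is a string. Thus $T$ tiles all three sets. Moreover,
\[
\one_{P_0}(x,y)+\one_{P_1}(x,y)
=\sum_{\lambda\in\Lambda_y}\bigl(\one_T(x-\lambda)+\one_{T'}(x-\lambda)\bigr)
\equiv\sum_{\lambda\in\Lambda_y}\one_D(x-\lambda) \pmod 2.
\]
The last sum is $1$ if $\lambda(x)\equiv y \pmod N$ and $0$ otherwise, so it equals $1-\one_{P_2}(x,y)$. Every point therefore lies in an odd number of the $P_i$, and Lemma \ref{lift} applies.
\end{proof}

\section{The symmetric case}

We now let $\ell=k$ and compare $T$ with $T+1$. For example, when $k=4$ we have:
\begin{center}
\begin{tabular}{rl}
$T$ & \texttt{XXXX.XXXX.}\\
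$T+1$ & \texttt{.XXXX.XXXX}\\
$D$ & \texttt{X...XX...X}
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $T'=T+1$, so that $D=\{-k,0,1,k+1\}$. This is a translate of $\{0,a,b,a+b\}$, where $a$ is the even one of $k,k+1$ and $b$ is the odd one. Let $\Lambda$ be the set of integers congruent to one of $0,2,\ldots,a-2$ mod $2a$. Then $\Lambda$ and $\Lambda+a$ partition the even integers, so $\Lambda+b$ and $\Lambda+a+b$ partition the odd integers. Hence the sets $\{0,a,b,a+b\}+\lambda$ ($\lambda\in\Lambda$) partition $\Z$, and $T$ tiles $\Z^3$ by Lemma \ref{plane}.
\end{proof}

\section{The asymmetric case}

When the puncture is off centre, we compare $T$ with its mirror image instead. The set $\Lambda$ that arises also appears, up to translation, in Cambie's construction for this case \cite[Lemma 3.3]{cambie}.

\begin{proof}[Proof of Theorem \ref{asym}]
Let $m=\ell-k$ and take $T'=m-T=\{-k,\ldots,\ell\}\setminus\{m\}$, so that $D=\{0,m\}$. If $\Lambda$ is the set of integers congruent to one of $0,1,\ldots,m-1$ mod $2m$, then the sets $D+\lambda$ ($\lambda\in\Lambda$) partition $\Z$. Again Lemma \ref{plane} applies.
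\end{proof}

\section{Open problems}

Lemma \ref{plane} relies on the gap in $T$ being a single point, since that is what allows each column of $P_2$ to omit just one residue class. Cambie \cite{cambie} sketches tilings of $\Z^3$ for a gap of two points. To our knowledge, the following question of his is open, even for $g=1$.

\begin{question}[Cambie \cite{cambie}]
Given $g$, is there a $d$ such that every tile in $\Z$ that is a union of $g+1$ intervals tiles $\Z^d$?
\end{question}

A positive answer would imply the conjecture of Gruslys, Leader and Tan \cite{glt} that the dimension needed for a one-dimensional tile is bounded in terms of its size.

\end{document}
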